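# Submodular systems of bipartitions that cannot be unravelled

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elbracht, Kneip and Teegen showed that a submodular system of set bipartitions need not be induced by a submodular order function. We construct, on every ground set with at least nine points, a submodular system of bipartitions whose proper submodular subsystems all contain at most 178/181 of its members. These systems are not order-induced in any universe, and they answer the unravelling problem in the negative. We also show that no bounded number of order-induced subsystems suffices to cover every submodular system. Finally, we settle two further questions of the same authors: an acyclic dependency digraph does not guarantee an order function, and witnessing order functions extend from a universe to all larger universes precisely when that universe is modular.

## 1. Introduction

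All sets and lattices are finite. A *universe* is a lattice with an order-reversing involution $*$. A subset $P$ of a lattice $L$ is *woven* in $L$ if $a\vee b\in P$ or $a\wedge b\in P$ for all $a,b\in P$. A separation system that is *submodular in a universe*, in the sense of [1, 3], is a woven subset closed under $*$. In particular, a *submodular system of bipartitions* of $V$ is a woven subfamily of $2^V$ closed under complementation. We count oriented separations, that is, sets.

A function $f\colon L\to\mathbb R$ is *submodular* if $f(a)+f(b)\ge f(a\vee b)+f(a\wedge b)$ for all $a,b$. A set $P\subseteq L$ is *order-induced* in $L$ if $P=\{a:f(a)<k\}$ for some submodular $f$ and some $k$. An *order function* on a universe is a non-negative function invariant under $*$. For $*$-closed $P$, requiring $f$ to be an order function changes nothing, since we can average $f(a)$ with $f(a^*)$ and add a constant.

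A woven set can be *unravelled* if its elements can be deleted one at a time so that every intermediate set is woven.

### Previous results

We strengthen the following main theorem of Elbracht, Kneip and Teegen.

> **[1, Theorem 2].** There is a submodular system of bipartitions that is not order-induced in its universe of bipartitions.

Their example has six points. They also give an abstract separation system that is not order-induced under any embedding preserving its existing joins and meets [1, Theorem 4.6].

In the companion paper they prove that *every order-induced subset of a lattice can be unravelled* [2, Theorem 4.1]. Failing to unravel is strictly stronger than failing to be order-induced: the six-point example can be unravelled, starting with its six 3-element sets. They construct a woven set from which no element can be deleted, but in a non-distributive lattice built from a graph of large girth [2, Section 5]. For families of sets, or equivalently for distributive lattices, they leave the question open.

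> **The unravelling problem [2, Problem 1].** Does every non-empty woven family of sets have a member whose deletion leaves a woven family?

To my knowledge this problem has remained open. In related work, Simmons, Bansal and Cheriyan [8] study a version of structural submodularity for crossing pairs. They construct families that are neither sublevel sets of symmetric submodular functions nor partitionable into a prescribed number of uncrossable families.

### New results

**Theorem A.** *For every $n\ge9$ there is a submodular system $\mathcal S_n$ of bipartitions of an $n$-element set, with $|\mathcal S_n|=362\cdot2^{n-9}$, such that every woven subfamily $\mathcal T\subsetneq\mathcal S_n$ satisfies*
$$|\mathcal T|\le\tfrac{178}{181}\,|\mathcal S_n|.$$
*The same bound holds if the poset $\mathcal S_n$ is order-embedded in an arbitrary lattice and wovenness is measured there. Consequently $\mathcal S_n$ cannot be unravelled, and is not order-induced, in any lattice or universe.*

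The case $n=9$ answers the unravelling problem negatively, both for single sets and for complementary pairs. For larger $n$, a constant fraction of the system has to be deleted at once. The constant $178/181$ cannot be replaced by one below $1/3$, since every submodular system of at least three unoriented bipartitions is a union of three proper submodular subsystems [1, Theorem 6.3].

The next theorem shows that this decomposition has no analogue with order-induced pieces.

**Theorem B.** *For every $k$ there is a submodular system of bipartitions that is not a union of $k$ subfamilies that can be unravelled. In particular, it is not a union of $k$ order-induced subsystems.*

The obstruction to an order function used in [1] is a cycle in the *dependency digraph*, defined in Section 5. Questions 4.4 and 4.5 of [1] ask whether there are examples without such a cycle. There are.

**Theorem C.** *There is a submodular system of bipartitions of an eight-element set that has an acyclic dependency digraph but is not order-induced in its universe of bipartitions.*

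The introduction of [1] also asks whether a witnessing order function can always be extended to a larger universe. This is proved there when the smaller universe is an interval of the larger one. It is also shown that subuniverses of distributive universes are order-induced [1, Theorems 5.5 and 5.4]. We give an exact answer.

**Theorem D.** *The following are equivalent for a universe $K$.*

1. *$K$ is a modular lattice.*
2. *For every universe $U$ containing $K$ as a subuniverse, every submodular order function $f$ on $K$ and every $k$, there is a submodular order function $g$ on $U$ that extends $f$ and satisfies $\{g<k\}=\{f<k\}$.*

*Moreover, there is a universe with a subuniverse that is not order-induced in it by any function.*

## 2. The nine-point system

Let $m\ge0$, and let $V$ be the disjoint union of three *blocks* $V_1,V_2,V_3$ of size $2m+3$. Theorem A uses only $m=0$. The *type* of $X\subseteq V$ is
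$$\tau(X)=\bigl(|X\cap V_1|-m,\ |X\cap V_2|-m,\ |X\cap V_3|-m\bigr),$$
and its *level* is the sum of these entries. We abbreviate $(a,b,c)$ to $abc$. Let $\mathcal F_m$ consist of all sets of the following types.

| Level | Types |
|---|---|
| at most 2 | all |
| 3 | 111, 210, 021, 102 |
| 4 | 211, 121, 112 |
| 5 | 122, 212, 221 |
| 6 | 222, 123, 312, 231 |
| at least 7 | all |

The list is invariant under cyclic shifts. Complementation replaces $\tau$ by $(3,3,3)-\tau$, so $\mathcal F_m$ is closed under complementation. We call its members of levels 4 and 5 *core sets*, and their six types *core types*.

As in [2, Section 5], each member of either middle layer will be forced by two members of the other. The cyclic arrangement of three blocks resembles the six-point example of [1].

**Lemma 1.** *The family $\mathcal F_m$ is woven.*

*Proof.* Let $X,Y\in\mathcal F_m$. We may assume they are incomparable. If one has level at most 3, then $X\cap Y$ has level at most 2 and lies in $\mathcal F_m$. Dually, if one has level at least 6, then $X\cup Y\in\mathcal F_m$.

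So let both be core sets. By complementation, cyclic symmetry and exchanging $X$ and $Y$, we may assume $\tau(X)=211$. Suppose $X\cap Y\notin\mathcal F_m$. Then $X\cap Y$ has level 3, so it is $X$ minus one point. Of the possible types 111, 201 and 210, only 201 is absent from the list.

Hence $X\setminus Y$ is a single point of $V_2$, and the first entry of $\tau(Y)$ is 2. Thus $\tau(Y)$ is 211, 221 or 212, and $\tau(X\cup Y)$ is respectively 221, 231 or 222. All three are in the list. ∎

From now on write $\mathcal F=\mathcal F_0$. Its members of sizes $0,1,2,3,4$ number $1,9,36,54,81$, so $|\mathcal F|=2\cdot181=362$.

Say that $X',X''\in\mathcal F$ *force* $X$ if one of $X'\cap X''$ and $X'\cup X''$ equals $X$ and the other is not in $\mathcal F$. A woven subfamily of $\mathcal F$ containing $X'$ and $X''$ then contains $X$.

In each row of the following table, any set $X$ of the given type can be enlarged by two disjoint subsets of one block to give sets $X',X''$ of the given types. Their intersection is $X$ and their union is not in $\mathcal F$, so they force $X$.

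| $X$ | $X'$ | $X''$ | $X'\cup X''$ |
|---|---|---|---|
| 211 | 212 | 212 | 213 |
| 111 | 211 | 211 | 311 |
| 210 | 211 | 212 | 213 |
| 110 | 210 | 210 | 310 |
| 200 | 210 | 210 | 220 |
| 100 | 110 | 110 | 120 |
| 000 | 100 | 200 | 300 |

Up to cyclic shifts and complementation, the first column covers all of $\mathcal F$.

The first row, with its shifts and complements, assigns to each core set two distinct core sets that force it. We call them its *parents*. A core set of size 4 is the intersection of its parents, and one of size 5 is their union. The parents agree with the set outside one block. In the following cycle, each arrow leads from a type to the type of its parents and is labelled by that block:
$$211\xrightarrow{V_3}212\xrightarrow{V_1}112\xrightarrow{V_2}122\xrightarrow{V_3}121\xrightarrow{V_1}221\xrightarrow{V_2}211.\tag{1}$$

**Lemma 2.** *A woven subfamily of $\mathcal F$ that contains all sets of one core type equals $\mathcal F$.*

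*Proof.* Going backwards around (1), we see that it contains all core sets. The remaining rows of the table, taken in order with their shifts and complements, give all other members of $\mathcal F$. ∎

Thus every proper woven subfamily of $\mathcal F$ omits a set of each of the six core types. In particular, $\mathcal F\setminus\{X\}$ is not woven for any $X\in\mathcal F$. This already settles the unravelling problem.

## 3. Proof of Theorem A

Let $V$ be the nine-point ground set of $\mathcal F$, and let $W$ be a disjoint set of size $w=n-9$. Put
$$\mathcal S_n=\{X\cup Y: X\in\mathcal F,\ Y\subseteq W\}.$$
This family is woven by Lemma 1, is closed under complementation, and has $362\cdot2^w$ members.

Let $\mathcal T\subsetneq\mathcal S_n$ be woven. For $Y\subseteq W$ define
$$\mathcal T_Y=\{X\in\mathcal F:X\cup Y\in\mathcal T\},\qquad \mu(Y)=|\mathcal F\setminus\mathcal T_Y|.$$
Since $356/362=178/181$, the required bound is equivalent to
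$$\sum_{Y\subseteq W}\mu(Y)\ge6\cdot2^w.\tag{2}$$

Let $\mathcal P=\{Y\subseteq W:\mathcal T_Y=\mathcal F\}$, a proper subfamily of $2^W$. Each $\mathcal T_Y$ is woven. By Lemma 2, if $Y\notin\mathcal P$ then $\mathcal T_Y$ omits a set of every core type, so $\mu(Y)\ge6$.

Let a core set $X$ have parents $X'\in\mathcal T_{Y'}$ and $X''\in\mathcal T_{Y''}$. Applying wovenness to $X'\cup Y'$ and $X''\cup Y''$ gives
$$X\in\mathcal T_{Y'\cap Y''}\ \text{ if }|X|=4,\qquad X\in\mathcal T_{Y'\cup Y''}\ \text{ if }|X|=5.\tag{3}$$
By (3) and Lemma 2, the family $\mathcal P$ is closed under intersections and unions.

**Claim.** *Let $Y\notin\mathcal P$. If $Y$ has a subset or a superset in $\mathcal P$, then $\mu(Y)\ge12$. If it has both, then $\mu(Y)\ge24$.*

*Proof.* Call a core set *missing* if it is not in $\mathcal T_Y$. Every missing set has a missing parent. If $Y$ has a subset $Y_0\in\mathcal P$, then (3), applied to $Y$ and $Y_0$, shows that *both* parents of every missing 5-set are missing. If $Y$ has a superset in $\mathcal P$, the same holds for missing 4-sets.

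Suppose the first condition holds; the second is symmetric. Take a missing 5-set of any of the three types. Its two parents are missing and differ in some block. Each has a missing parent. These two grandparents still differ in that block, because consecutive labels in (1) are different. Hence every core type has at least two missing sets.

If both conditions hold, every missing set has four missing grandparents, distinct for the same reason. Hence every core type has at least four missing sets. ∎

We prove (2) in three cases.

*Case 1: $\mathcal P$ is empty.* Then $\mu(Y)\ge6$ for all $Y$.

*Case 2: $\mathcal P$ is non-empty but omits $W$ or $\varnothing$.* Suppose $W\notin\mathcal P$; the other case is dual. Since $\mathcal P$ is closed under unions, some $v\in W$ lies in no member of $\mathcal P$. The sets $Y\cup\{v\}$ with $Y\in\mathcal P$ are $|\mathcal P|$ distinct sets outside $\mathcal P$, and each has $\mu\ge12$. So the sum in (2) is at least $6(2^w-|\mathcal P|)+6|\mathcal P|=6\cdot2^w$.

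*Case 3: $\varnothing,W\in\mathcal P$.* There are distinct $u,v\in W$ such that every member of $\mathcal P$ containing $u$ contains $v$. Otherwise intersections would give all singletons, and unions would give $\mathcal P=2^W$. The $2^w/4$ sets containing $u$ but not $v$ lie outside $\mathcal P$, and each has $\mu\ge24$.

This proves (2).

Now let $\mathcal S_n$ be order-embedded in a lattice $L$, and let $\mathcal T\subseteq\mathcal S_n$ be woven in $L$. Suppose the meet in $L$ of $A,B\in\mathcal T$ is some $C\in\mathcal T$. Then $C$ is the infimum of $A$ and $B$ in the poset $\mathcal S_n$. As $\mathcal S_n$ contains all singletons, $C=A\cap B$. As it also contains all their complements, a join lying in $\mathcal T$ must likewise be the union. Thus $\mathcal T$ is woven as a family of sets, and the bound applies if $\mathcal T$ is proper.

So $\mathcal S_n$ cannot be unravelled in $L$. By [2, Theorem 4.1], it is not order-induced in $L$. ∎

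## 4. Proof of Theorem B

We use the product Ramsey theorem [5] in the following form. For every $k$ and all sufficiently large $N$, every $k$-colouring of a product of three $N$-element sets has a monochromatic subset $A_1\times A_2\times A_3$ with $|A_1|=|A_2|=|A_3|=3$.

Choose $m$ so that $N=m+3$ is large enough. Suppose $\mathcal F_m=\mathcal T_1\cup\dots\cup\mathcal T_k$, where each $\mathcal T_j$ can be unravelled. Fix $M\subseteq V_1$ of size $m+3$, and fix $Z_2\subseteq V_2$ and $Z_3\subseteq V_3$ of size $m$. For
$$(x,y,z)\in M\times(V_2\setminus Z_2)\times(V_3\setminus Z_3),$$
the set $(M\setminus\{x\})\cup Z_2\cup Z_3\cup\{y,z\}$ has type 211. Colour the triple by an index $j$ such that $\mathcal T_j$ contains this set.

Take a monochromatic product $A_1\times A_2\times A_3$ of three 3-sets, of colour $j$ say. Put
$$A=A_1\cup A_2\cup A_3,\qquad Z=(M\setminus A_1)\cup Z_2\cup Z_3.$$
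The set $Z$ is disjoint from $A$ and has $m$ points in each block. Hence the sublattice $\mathcal I=\{Z\cup X:X\subseteq A\}$ meets $\mathcal F_m$ in a copy of $\mathcal F$ with blocks $A_1,A_2,A_3$.

The woven family $\mathcal T_j\cap\mathcal I$ contains every set of type 211 in this copy. By Lemma 2 it is the whole copy. Intersect each term of an unravelling of $\mathcal T_j$ with $\mathcal I$ and discard repetitions. The result is an unravelling of the copy of $\mathcal F$, a contradiction. ∎

## 5. Proof of Theorem C

Let $P$ be a subset of a lattice. Call $a\to b$ a *step* with *witness* $c\in P$ if $\{a\vee c,a\wedge c\}=\{b,d\}$ for some $d\notin P$. We call $d$ the *other corner*. Note that $b\ne a$, since otherwise $d=c$.

The *dependency digraph* of [1] has the following edges:

- all pairs $(a,b)$ with $a\notin P$ and $b\in P$;
- all steps with both ends in $P$ or both ends outside $P$.

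No edge leaves $P$, so every directed cycle consists of steps. It therefore suffices to exclude closed walks of steps. We do this first in an 18-element lattice, then in a Boolean lattice, and finally for a system closed under complementation.

### The small example

Order $J=\{1,\dots,6\}$ by $1,2\prec4$ and $1,3\prec5$ and $2,3\prec6$. Let $L$ be its lattice of down-sets. In this section, strings of digits denote sets. Put
$$P=\{1,\ 2,\ 12,\ 124,\ 135,\ 236,\ 1235,\ 1236,\ 12356\},$$
so that
$$L\setminus P=\{\varnothing,\ 3,\ 13,\ 23,\ 123,\ 1234,\ 12345,\ 12346,\ J\}.$$

Every submodular $f$ on $L$ satisfies
$$\begin{aligned}
f(135)+f(236)&\ge f(3)+f(12356),\\
f(124)+f(3)&\ge f(\varnothing)+f(1234),\\
f(1234)+f(12356)&\ge f(123)+f(J).
\end{aligned}$$
Adding gives
$$f(124)+f(135)+f(236)\ge f(\varnothing)+f(123)+f(J).$$
The three sets on the left are in $P$ and the three on the right are not. So $P$ is not order-induced in $L$, nor in $2^J$.

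Up to the symmetry $(1\,2)(5\,6)$, the incomparable pairs in $P$ are as follows. Corners lying in $P$ are bold.

| Pair | Intersection | Union |
|---|---|---|
| 1, 2 | ∅ | **12** |
| 1, 236 | ∅ | **1236** |
| 12, 135 | **1** | **1235** |
| 124, 135 | **1** | 12345 |
| 124, 1235 | **12** | 12345 |
| 124, 12356 | **12** | $J$ |
| 135, 236 | 3 | **12356** |
| 135, 1236 | 13 | **12356** |
| 1235, 1236 | 123 | **12356** |

Thus $P$ is woven, and so no step leaves $P$. A step whose start is comparable with its witness goes from $L\setminus P$ into $P$. By the table, every step within $P$ moves strictly to the right in the list
$$\{124,135,236\},\quad\{1,2\},\quad\{1235,1236\},\quad\{12356\},\quad\{12\}.$$

Up to the same symmetry, the steps within $L\setminus P$ are as follows.

| Start | Witnesses | Ends |
|---|---|---|
| 3 | 1, 2, 12, 124 | ∅, 13, 23, 123, 1234 |
| 1234 | 135, 236, 1235, 1236, 12356 | 13, 23, 123, 12345, 12346, $J$ |
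| 12345 | 236, 1236 | 23, 123, $J$ |
| 13 | 2 | ∅, 123 |
| ∅, 123, $J$ | none | none |

Each moves strictly to the right in the list
$$\{3\},\quad\{1234\},\quad\{12345,12346\},\quad\{13,23\},\quad\{\varnothing,123,J\}.$$
Hence there is no closed walk of steps in $L$.

### Passing to $2^J$

For $A\subseteq J$, let $\delta(A)$ count the pairs $i\prec j$ with $j\in A$ and $i\notin A$. Then $\delta$ vanishes exactly on $L$, and
$$\delta(A)+\delta(C)=\delta(A\cup C)+\delta(A\cap C)+e(A,C),$$
where $e(A,C)$ counts the comparable pairs with one element in $A\setminus C$ and the other in $C\setminus A$.

For a step $A\to B$ in $2^J$ with witness $C\in P$ and other corner $D$, this gives
$$\delta(B)=\delta(A)-\delta(D)-e(A,C).$$
Every step on a closed walk therefore has $D\in L$ and $e(A,C)=0$.

Write ${\downarrow}A$ for the down-closure of $A$. For such a step,
$${\downarrow}(A\cup C)=({\downarrow}A)\cup C,\qquad {\downarrow}(A\cap C)=({\downarrow}A)\cap C.$$
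Only the inclusion $\supseteq$ in the second identity needs proof. Let $i\in C$ and $i\preceq j\in A$. If $j\in C$, we are done. Otherwise $e(A,C)=0$ forces $i\in A$, and again we are done.

Since ${\downarrow}D=D\notin P$, it follows that ${\downarrow}A\to{\downarrow}B$ is a step in $L$. A closed walk of steps in $2^J$ would thus give one in $L$, so there is none.

### Closing under complementation

Add two points $x,y$ to $J$. Call a set *split* if it contains exactly one of them. Let $\mathcal S$ consist of all non-split sets, all sets $A\cup\{x\}$ with $A\in P$, and the complements of these.

The family $\mathcal S$ is woven. Indeed, two members have a non-split union or intersection unless both are split with the same trace on $\{x,y\}$, and in that case we use that $P$ is woven. Also, $\mathcal S$ is not order-induced: if $f$ induced it, then $A\mapsto f(A\cup\{x\})$ would induce $P$ in $2^J$.

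The other corner of any step for $\mathcal S$ is split. So a step from a set containing both $x$ and $y$ leads to a proper superset, and a step from a set containing neither leads to a proper subset. Consequently all sets on a closed walk of steps are split.

In each step of such a walk both corners are split. They are nested, so they have the same trace on $\{x,y\}$. The start and the witness lie between them and share this trace. The trace is therefore constant along the walk, and by complementation we may assume it is $\{x\}$. Deleting $x$ gives a closed walk of steps for $P$ in $2^J$, which is impossible. ∎

## 6. Proof of Theorem D

We use standard lattice theory [4]. A modular lattice has a strictly increasing integer-valued rank function $r$ with $r(a)+r(b)=r(a\vee b)+r(a\wedge b)$. A non-modular lattice has a pentagon sublattice. The Dedekind–MacNeille completion embeds a poset in a lattice and preserves all existing joins and meets.

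### Statement 1 implies statement 2

The construction is modelled on the usual extension of submodular functions from rings of sets; compare [7].

If the top and bottom of $U$ are not in $K$, add them to $K$ with $f$-value $\max(k,0)$. They are comparable with everything, so $K$ stays modular and $f$ stays submodular. The set $\{f<k\}$ is unchanged.

For $x\in U$, let $x^+$ be the least element of $K$ with $x\le x^+$, and let $x^-$ be the greatest element of $K$ with $x^-\le x$. Then
$$(x\vee y)^+=x^+\vee y^+,\qquad (x\wedge y)^+\le x^+\wedge y^+.$$
So $x\mapsto h(x^+)$ is submodular on $U$ whenever $h$ is non-decreasing and submodular on $K$. Dually, $x\mapsto h(x^-)$ is submodular whenever $h$ is non-increasing and submodular.

Let $r$ be the rank function of $K$, and choose $\lambda\ge\max(k,\max f)$. Then $f+\lambda r$ is non-decreasing and submodular, while $-\lambda r$ is non-increasing and submodular. Hence
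$$g_0(x)=f(x^+)+\lambda\bigl(r(x^+)-r(x^-)\bigr)$$
is submodular. It equals $f$ on $K$ and is at least $\lambda$ outside $K$. The order function $g(x)=\frac12\bigl(g_0(x)+g_0(x^*)\bigr)$ is as required.

### Amalgamation

The remaining assertions use a version of Jónsson's amalgamation of lattices [6] that respects the involution. We rely on [1, Theorem 3.1]: *every finite poset with an order-reversing involution embeds in a finite universe, preserving the involution and all existing binary joins and meets.*

**Lemma 3.** *Let $K$ be a universe and $M$ a lattice. Suppose $N=K\cap M$ is a common sublattice containing the top and bottom of $M$. Then some universe $U$ contains $K$ as a subuniverse and $M$ as a sublattice, still with $K\cap M=N$.*

*Proof.* Let $E=M\setminus N$, and let $E^*=\{e^*:e\in E\}$ be a disjoint copy of $E$ with the reverse order. For $e\in E$, let $e^-$ be the greatest element of $N$ below $e$ and $e^+$ the least element of $N$ above it. Set $(e^*)^+=(e^-)^*$ and $(e^*)^-=(e^+)^*$. For $x\in K$, set $x^-=x^+=x$. Thus always $x^-\le x^+$, with equality only for $x\in K$.

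On $Q=K\sqcup E\sqcup E^*$, keep the order within each of the three parts. For $x,y$ in different parts, declare $x\le y$ if and only if $x^+\le y^-$. Then, for all $x,y\in Q$:

- $x\le y$ implies $x^-\le y^-$ and $x^+\le y^+$;
- $x^+\le y^-$ implies $x\le y$.

If $x\le y\le z$ are not all in one part, the first fact gives $x^+\le z^-$, so $x\le z$. If $x\le y\le x$ with $x,y$ in different parts, then $x^-=x^+=y^-=y^+$. This puts both in $K$, a contradiction. Hence $Q$ is a poset. It induces the given orders on $K$ and $M$, and $*$ is an order-reversing involution on it.

Let $y\in Q$ be an upper bound of $a$ and $b$. If $a,b\in K$, then $a\vee_K b\le y^-\le y$. If $a,b\in M$ and $y\notin M$, then $a^+,b^+\le y^-$, so
$$a\vee_M b\le a^+\vee_N b^+\le y^-\le y.$$
Thus joins in $K$ and in $M$ remain joins in $Q$, and dually for meets. Now apply [1, Theorem 3.1] to $Q$. ∎

### Statement 2 implies statement 1

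Write sets as strings again, and let
$$M=\{\varnothing,\ 1,\ 12,\ 123,\ 4,\ 45,\ 124,\ 1234,\ 12345\}.$$
This family is closed under intersection and has a greatest member, so it is a lattice under inclusion. The subset $N=\{\varnothing,1,123,45,12345\}$ is a pentagon sublattice.

If $K$ is not modular, identify $N$ with a pentagon in $K$ and take $U$ from Lemma 3. Every submodular $g$ on $U$ satisfies
$$\begin{aligned}
g(4)+g(1)&\ge g(124)+g(\varnothing),\\
g(124)+g(123)&\ge g(1234)+g(12),\\
g(1234)+g(45)&\ge g(12345)+g(4).
\end{aligned}$$
If $g$ vanishes on $K$, adding gives $g(12)\le0$, although $12\notin K$. So statement 2 fails for $f=0$ and $k=1$.

### A subuniverse that is not order-induced

Take indices modulo 3. Start with the eight-element Boolean lattice with bottom $0$, top $1$, atoms $t_i$ and coatoms $s_i=t_{i-1}\vee t_i$. Subdivide its six atom–coatom covers by new elements
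$$t_{i-1}<c_i<s_i,\qquad t_i<c_i'<s_i.$$
The result is a lattice $N$. Add further elements $a_i,b_i,d_i,e_i$ between $0$ and $1$, with the order generated by
$$d_i<t_{i-1},\qquad d_i<a_i<c'_{i-1},\qquad c_i<b_i<e_i,\qquad s_i<e_i,\qquad a_i,a_{i+1}<b_i.$$

The greatest elements of $N$ below $d_i,a_i,b_i,e_i$ are respectively $0,0,c_i,s_i$. The least elements of $N$ above them are $t_{i-1},c'_{i-1},1,1$. Since all of these exist, the joins and meets of $N$ are preserved in the enlarged poset.

The elements strictly above $c_i$ are $s_i,b_i,e_i,1$, and those strictly below $a_i$ are $d_i,0$. The elements strictly below $c_i'$ are $t_i,a_{i+1},d_{i+1},0$, and those strictly above $b_i$ are $e_i,1$. Since $a_i\not\le s_i$ and $t_i\not\le b_i$, we obtain
$$a_i\vee c_i=b_i,\qquad a_i\wedge c_i=d_i,\qquad b_i\wedge c_i'=a_{i+1},\qquad b_i\vee c_i'=e_i.\tag{4}$$

Let $M$ be the Dedekind–MacNeille completion of this poset. Let $K=N\times N^{\mathrm{op}}$, with the involution exchanging the coordinates, and identify $N$ with $N\times\{0\}$. Take $U$ from Lemma 3.

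Suppose $K=\{g<k\}$ for a submodular $g$ on $U$. Then $g(d_i)>g(c_i)$ and $g(e_i)>g(c_i')$. By (4) and submodularity,
$$g(a_i)>g(b_i)>g(a_{i+1})$$
for every $i$ modulo 3, which is impossible. This completes the proof of Theorem D. ∎

Since $K$ is order-induced in itself, the last example also shows that being order-induced can be lost on passing to a larger universe.
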